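\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\cinf}{c_\infty}
\newcommand{\cLM}{c_{\mathrm{LM}}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\catlim}{catlim}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ini}{in}

\title{The asymptotic Lech constant and the optimal error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Noetherian local ring $R$ of dimension $d>0$, let $\cinf(R)$ be the upper limit of $e(I)/(d!\,\ell(R/I))$ as the colength of $I$ tends to infinity. We prove that, for every excellent $R$,
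\[
 \cinf(R)=\sup_{\hgt P=d-1}\cLM(R_P[[t]]),
\]
where $\cLM$ is the Lech--Mumford constant. By completion, this determines $\cinf$ for all Noetherian local rings. When $\widehat R$ has isolated singularities, we prove in every characteristic that
\[
 e(I)\le d!\,\ell(R/I)+C\,\ell(R/I)^{1-1/d},
\]
and the exponent is optimal. Both results strengthen the recent solution by Chen and Liu of the asymptotic Lech conjecture of Huneke, Ma, Quy, and Smirnov.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Asymptotic Lech's inequality}

Let $(R,\m)$ be a Noetherian local ring of dimension $d\ge1$. Lech's inequality \cite{Lech} states that $e(I)\le d!\,e(R)\,\ell(R/I)$ for all $\m$-primary ideals $I$. The best constant, and its analogue for large colength, are
\[
 \cLM(R)=\sup_{\sqrt I=\m}\frac{e(I)}{d!\,\ell(R/I)},\qquad
 \cinf(R)=\lim_{N\to\infty}\ \sup_{\substack{\sqrt I=\m\\ \ell(R/I)>N}}\frac{e(I)}{d!\,\ell(R/I)}.
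\]
Huneke, Ma, Quy, and Smirnov \cite{HMQS} conjectured that $\cinf(R)=1$ if $\widehat R$ has isolated singularities, that is, if $\widehat R$ is regular on its punctured spectrum. They proved this in positive characteristic when the residue field is perfect. Ma and Smirnov \cite{Uniform} showed that $\cinf(R)<e(R)$ if $d\ge2$ and $e(\widehat R_{\mathrm{red}})>1$.

Chen and Liu \cite{CL} recently proved the conjecture in all characteristics. They deduce it from the estimate
\begin{equation}\label{eq:CL}
 \cinf(R)\le\max\Bigl\{\cinf(R/xR),\ \sup_{P\ne\m}e(R_P)\Bigr\},
\end{equation}
where $x\in\m$ is a nonzerodivisor, $d\ge2$, and $R$ is complete, reduced, equidimensional, Cohen--Macaulay on the punctured spectrum, and has infinite residue field. Their work leaves open the value of $\cinf(R)$ for other singularities. Since it rests on compactness, it also gives no rate of convergence for isolated ones. We settle both questions.

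\subsection{The value of the asymptotic constant}

For a Noetherian local ring $A$, put
\[
 c_r(A)=\cLM(A[[t_1,\dots,t_r]]).
\]
These are Mumford's flat multiplicities, and $A$ is \emph{semistable} if $c_1(A)=1$; see \cite[\S3]{Mumford} and \cite{MS}.

\begin{theorem}\label{thm:value}
Let $R$ be an excellent local ring of dimension $d\ge1$. Then
\[
 \cinf(R)=\sup\{c_1(R_P):\hgt P=d-1\}.
\]
In particular, $\cinf(R)=1$ if and only if $R_P$ is semistable for every prime $P$ of height $d-1$.
\end{theorem}

Since $\cinf(R)=\cinf(\widehat R)$, the theorem covers every Noetherian local ring of positive dimension. Lech's inequality gives $c_1(R_P)\le e(R_P)$, so for excellent $R$ we have $\cinf(R)\le\sup_{P\ne\m}e(R_P)$. Thus the first term of \eqref{eq:CL} can be deleted, together with the reducedness, equidimensionality, depth, and residue field hypotheses. The Bertini flag bounds of \cite{CL} follow as well.

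The proof uses the following base change theorem. It shows, for example, that semistability can be checked \'etale locally.

\begin{theorem}\label{thm:regular}
Let $A\to B$ be a flat local homomorphism of Noetherian local rings whose closed fibre is geometrically regular of dimension $r$. Then $c_s(B)=c_{r+s}(A)$ for all $s\ge1$.
\end{theorem}

\subsection{The error term for isolated singularities}

\begin{theorem}\label{thm:rate}
Let $(R,\m)$ be a Noetherian local ring of dimension $d\ge1$ such that $\widehat R$ has isolated singularities. There is a constant $C=C(R)$ such that
\[
 e(I)\le d!\,\ell(R/I)+C\,\ell(R/I)^{1-1/d}
\]
for every $\m$-primary ideal $I$.
\end{theorem}

There is no restriction on the characteristic or the residue field. The exponent cannot be lowered in any dimension (Example~\ref{ex:sharp}). We do not obtain a rate of convergence for nonisolated singularities.

\subsection{Attainment of the Lech--Mumford constant}

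Theorem~\ref{thm:value} improves the attainment results of \cite{CL}.

\begin{corollary}\label{cor:attain}
\begin{enumerate}
\item If $R$ is excellent of dimension $d\ge1$ and $\cLM(R)>\sup_{\hgt P=d-1}c_1(R_P)$, then $\cLM(R)$ is attained and rational.
\item Let $A$ be a standard graded algebra of dimension $d\ge2$ over a field, let $X=\Proj A$, and let $R_n$ be the local ring at the vertex of the Veronese subring $A^{(n)}$. Then
\[
 \cinf(R_n)=\sup\{c_1(\mathcal O_{X,x}):\dim\mathcal O_{X,x}=d-1\}
\]
for all $n$, and $\cLM(R_n)$ is attained and rational if $n^{d-1}>d!$.
\end{enumerate}
\end{corollary}

In \cite{CL}, attainment for Veronese subrings is proved for reduced equidimensional Cohen--Macaulay algebras over infinite perfect fields when $n>d!$, or when $n^2>d!$ if $A$ is normal and $d\ge3$.

\subsection{Outline of the proofs}

As in \cite{HMQS,CL}, we use the colon filtration $I\subseteq I:x\subseteq I:x^2\subseteq\cdots$. For Theorem~\ref{thm:value}, we do not pass to $R/xR$. We contract $I$ in the direction of $x$, inside $R$ itself. After splitting $I$ by scale, this reduces the problem to ideals for which $\ell(R/(I,x))$ is bounded. For those we follow Chen and Liu in passing to a curve in the catapower of $R$. They estimate one step of the filtration at a time. We keep the whole filtration as one ideal in an extra variable $t$, and this produces the exact constant.

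Theorem~\ref{thm:rate} is proved independently. In characteristic zero we degenerate $I$ to an ideal stable under many derivations, in the spirit of Borel's fixed point theorem. Such an ideal contains $\m^n$, or $p^n$ in mixed characteristic, with $n=O(\ell(R/I)^{1/d})$. In residue characteristic $p$ we compare $I$ with $I^p$. The use of Frobenius with an error supported on a generic divisor comes from \cite{HMQS}. In mixed characteristic we replace Frobenius by a generic Kummer extension, modelled on one step of a perfectoid tower.

\subsection{Notation and conventions}

Local rings are Noetherian, and a \emph{primary} ideal is one primary to the maximal ideal unless stated otherwise. In a local ring of dimension $d$ we write
\[
 F(I)=e(I)/d!=\lim_{k\to\infty}\ell(R/I^k)/k^d,\qquad F(R)=0.
\]
For a finite list $u$ of variables, $R(u)=R[u]_{\m R[u]}$. A flat local map $A\to B$ with $\m_AB=\m_B$ preserves dimension, colength, and multiplicity; we use this without comment.

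\section{Contracting and splitting the colon filtration}

\subsection{Chains}

Fix $x\in\m$. For an ideal $I$ of finite colength, put
\[
 \beta_j(I)=\ell\bigl(R/((I:x^j)+(x))\bigr).
\]
This sequence is nonincreasing and vanishes for $j\ge\ell(R/I)$. We have $f\in(I:x^j)+(x)$ if and only if $fx^j\in I+(x^{j+1})$. Filtering by powers of $x$ gives
\begin{equation}\label{eq:slices}
 \ell\bigl(R/((I:x^a)+(x^r))\bigr)=\sum_{a\le j<a+r}\beta_j(I),
 \qquad \ell(R/I)=\sum_{j\ge0}\beta_j(I).
\end{equation}

A \emph{chain} $K$ is a sequence of ideals $K_0\subseteq K_1\subseteq\cdots$ such that $K_0+(x)$ has finite colength and $K_i=R$ for large $i$. We attach to it the ideals
\[
 \mathcal K=\sum_iK_it^i\subseteq R[t],\qquad K(a)=\sum_iK_ix^{ia}\subseteq R\quad(a\ge1).
\]
The power $\mathcal K^k$ comes from a chain $K^k$, and $K^k(a)=K(a)^k$.

\begin{lemma}\label{lem:contract}
\begin{enumerate}
\item For every chain $K$ and all $a,a'\ge1$, we have $F(K(a'))\le\lceil a'/a\rceil F(K(a))$.
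\item Let $I$ have finite colength and let $b\ge1$. The ideal $I^{\langle b\rangle}=\sum_i(I:x^{ib})x^i$ contains $I$, contains $x^L$ if $x^{Lb}\in I$, and satisfies
\[
 F(I)\le bF(I^{\langle b\rangle}),\qquad
 b\,\ell(R/I^{\langle b\rangle})\le\ell(R/I)+b\beta_0(I).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $b=\lceil a'/a\rceil$, so that $K(a')\supseteq K(ab)$. Replacing $x$ by $x^a$ and $K$ by its powers, it suffices to show that $\ell(R/K(b))\le b\,\ell(R/K(1))$. If $fx^j\in K(1)+(x^{j+1})$, then
\[
 fx^{bj}\in\sum_{i\le j}K_ix^{i+(b-1)j}+(x^{bj+1})\subseteq K(b)+(x^{bj+1}).
\]
Hence $\beta_{bj}(K(b))\le\beta_j(K(1))$. Now use \eqref{eq:slices} and the monotonicity of the $\beta_j$.

(2) Take $K_i=I:x^{ib}$. Then $K(b)\subseteq I$ and $K(1)=I^{\langle b\rangle}$, so (1) gives the first inequality. The second follows by summing $\beta_i(K(1))\le\beta_{ib}(I)$. The containments are clear.
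\end{proof}

\subsection{Reduction to bounded sections}

Let $\gamma>0$. A set of ideals of finite colength is \emph{$\gamma$-bounded} if, for every $\gamma'>\gamma$, there is a constant $C$ with $F(I)\le\gamma'\ell(R/I)+C$ for all $I$ in the set. If the set of all primary ideals is $\gamma$-bounded, then $\cinf(R)\le\gamma$.

\begin{proposition}\label{prop:reduce}
Suppose that $\{I:\ell(R/(I,x))\le B\}$ is $\gamma$-bounded for every $x\in\m$ and every $B$. Then $\cinf(R)\le\gamma$.
\end{proposition}

\begin{proof}
Write $\m=(x_1,\dots,x_n)$, and let $\mathcal S_{i,L}$ be the set of ideals of finite colength containing $x_1^L,\dots,x_i^L$. We show by descending induction on $i$ that $\mathcal S_{i,L}$ is $\gamma$-bounded for all $L$. The case $i=n$ is trivial, and $i=0$ is the assertion. Let $i<n$, $x=x_{i+1}$, and $I\in\mathcal S_{i,L}$. Write $\ell=\ell(R/I)$ and $\beta_j=\beta_j(I)$, and fix an integer $h\ge2$.

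\emph{Splitting.} For $1\le u\le h$, consider the sequence $a_0=0$, $a_j=h^{2(u+(j-1)h)}$ for $j\ge1$. As $u$ and $j\ge1$ vary, the intervals $[a_j,h^2a_j)$ are pairwise disjoint. We may therefore choose $u$ so that $\sum_{j\ge1}\sum_{a_j\le s<h^2a_j}\beta_s\le\ell/h$. Put
\[
 P_j=(I:x^{a_j})+(x^{ha_{j+1}})\qquad(j\ge0).
\]
Since $a_j+ha_{j+1}\le h^2a_{j+1}$, formula \eqref{eq:slices} gives
\begin{equation}\label{eq:split1}
 \sum_j\ell(R/P_j)\le(1+1/h)\ell.
\end{equation}
For every $k$,
\[
 P_j^{(h+1)k}\subseteq(I:x^{a_j})^{hk}+(x^{hka_{j+1}})
 \subseteq(I^{hk}:x^{hka_j})+(x^{hk(a_{j+1}-a_j)}).
\]
By \eqref{eq:slices}, the colengths of the ideals on the right add up to $\ell(R/I^{hk})$. Letting $k\to\infty$, we get
\begin{equation}\label{eq:split2}
 F(I)\le(1+1/h)^d\sum_jF(P_j).
\end{equation}

\emph{Estimating the pieces.} Put $\gamma'=\gamma+1/h$ and $L'=\max\{L,h^{2h+2}\}$. Let $C$ be a constant for $\gamma'$ and $\mathcal S_{i+1,L'}$, as provided by induction. The ideal $P_0$ lies in this set. For $j\ge1$, so does $P_j^{\langle b_j\rangle}$ with $b_j=a_j/h$, because $ha_{j+1}=h^{2h+2}b_j$. If $j\ge1$ and $\beta_{a_j}>C$, Lemma~\ref{lem:contract}(2) yields
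\[
 F(P_j)\le\gamma'\ell(R/P_j)+b_j(\gamma'\beta_{a_j}+C)
 \le\gamma'\ell(R/P_j)+\frac{\gamma'+1}{h}\,a_j\beta_{a_j}.
\]
Moreover $\sum_{j\ge1}a_j\beta_{a_j}\le2\ell$, since $a_j\le2(a_j-a_{j-1})$.

If $\beta_{a_j}\le C$, then $\ell(R/(P_j,x))\le C$. The hypothesis then gives $F(P_j)\le\gamma'\ell(R/P_j)+C'$, with $C'$ independent of $I$. Only $O(1+\log\ell)$ of the $P_j$ are proper ideals, because $x^\ell\in I$. Together with \eqref{eq:split1} and \eqref{eq:split2}, this gives
\[
 F(I)\le(1+1/h)^d\Bigl(\gamma'(1+1/h)+\frac{2(\gamma'+1)}h\Bigr)\ell+O(1+\log\ell).
\]
The coefficient of $\ell$ tends to $\gamma$ as $h\to\infty$, which completes the induction.
\end{proof}

\section{Ideals concentrated along a curve}

\subsection{Asymptotics of a chain}

Let $K$ be a chain. The set $\Sigma$ of nonmaximal primes containing $K_0$ is finite, and each $\q\in\Sigma$ has $\dim R/\q=1$ and $x\notin\q$. Put $w_\q=\ell(R/(\q,x))$. Let $\mathcal K_\q$ be the primary ideal generated by $\mathcal K$ in $R_\q[[t]]$, and let $\lambda_\q(K)=\sum_i\ell(R_\q/K_iR_\q)$ be its colength.

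\begin{lemma}\label{lem:curve}
We have $\sum_{\q\in\Sigma}w_\q\lambda_\q(K)\le\sum_i\ell(R/(K_i,x))$. As $a\to\infty$,
\[
 \ell(R/K(a))=a\sum_{\q\in\Sigma}w_\q\lambda_\q(K)+O(1),\qquad
 F(K(a))=a\sum_{\substack{\q\in\Sigma\\ \hgt\q=d-1}}w_\q F(\mathcal K_\q)+O(1).
\]
\end{lemma}

\begin{proof}
Let $K_i^*=K_i:x^\infty$. The element $x$ is regular on $R/K_i^*$, so the associativity formula gives $\sum_i\ell(R/(K_i^*,x))=\sum_\q w_\q\lambda_\q(K)$. This proves the first assertion. Saturatedness also gives $(K^*(a):x^j)+(x)=K^*_{\lfloor j/a\rfloor}+(x)$. Hence $\ell(R/K^*(a))=a\sum_\q w_\q\lambda_\q(K)$.

If $x^uK_i^*\subseteq K_i$ for all $i$, then $K^*(a)/K(a)$ lies in the kernel of $x^u$ on $R/K(a)$. This kernel has the same length as the cokernel, so
\begin{equation}\label{eq:sat}
 0\le\ell(R/K(a))-a\sum_\q w_\q\lambda_\q(K)\le\ell(R/(K_0,x^u)).
\end{equation}
Choose $u$ such that $x^u$ kills all $x$-power torsion in the Noetherian ring $\bigoplus_k\mathcal K^k/\mathcal K^{k+1}$. Then $x^{uk}$ kills the $x$-power torsion in $R[t]/\mathcal K^k$. Thus \eqref{eq:sat} applies to $K^k$, with error at most $\ell(R/(K_0,x^u)^{2k})$. Divide by $k^d$ and let $k\to\infty$. The limiting error is independent of $a$, and primes of height less than $d-1$ contribute zero.
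\end{proof}

\subsection{The lower bound}

The degeneration in the next lemma goes back to Lech and Mumford. It is used throughout \cite{MS}, where the behaviour of these constants under localization is also studied.

\begin{lemma}\label{lem:grobner}
Let $(A,\m)$ be local, $r\ge1$, and let $\n$ be a maximal ideal of $A[z]=A[z_1,\dots,z_r]$ lying over $\m$. Then $\cLM(A[z]_\n)\le c_r(A)$. Moreover, $c_r(A)$ can be computed using only ideals of the form $\sum_\alpha J_\alpha z^\alpha$ with $J_\alpha\subseteq A$.
\end{lemma}

\begin{proof}
Fix a monomial order, and let $J$ be $\n$-primary. Its ideal of leading terms $\ini(J)=\sum J_\alpha z^\alpha$ is $(\m,z)$-primary and has the same colength over $A$. Also $\ini(J)^k\subseteq\ini(J^k)$. Lengths over $A$ and over $A[z]_\n$ differ by a constant factor, the residue degree. So the ratio of multiplicity to colength is at least as large for $\ini(J)$ as for $J$.
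\end{proof}

\begin{proposition}\label{prop:lower}
Let $P$ be a prime of height $d-1$ in a local ring $R$ of dimension $d\ge1$. Then $c_1(R_P)\le\cinf(R)$, and $c_{s+1}(R_P)\le c_s(R)$ for all $s\ge0$.
\end{proposition}

\begin{proof}
Let $J=\sum J_it^i$ be a primary ideal of $R_P[[t]]$. Choose $x\in\m\setminus P$, and let $K_i$ be the preimage of $J_i$ in $R$. Then $\Sigma=\{P\}$. By Lemma~\ref{lem:curve}, the colength of $K(a)$ tends to infinity, and $F(K(a))/\ell(R/K(a))$ tends to the corresponding ratio for $J$. Lemma~\ref{lem:grobner} gives the first inequality. For the second, apply the first to the prime $(P,z)$ of $R[z_1,\dots,z_s]_{(\m,z)}$.
\end{proof}

\section{Regular base change}

Throughout this section, $(A,\m,\kappa)\to(B,\n,\lambda)$ is as in Theorem~\ref{thm:regular}, and a bar denotes reduction modulo $\m$.

\begin{lemma}\label{lem:smooth}
If $B$ is essentially smooth over $A$, then $c_1(B)\le c_{r+1}(A)$.
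\end{lemma}

\begin{proof}
Suppose first that $B$ is essentially \'etale. Then $\widehat B=\widehat A[y]/(f(y))$, where $f\in A[y]$ is monic and $\bar f$ is separable and irreducible. With $z=y+t$, the ring $\widehat B[t]$ is \'etale over $\widehat A[z]$. Its maximal ideal $(\m,t)$ lies over $(\m,f(z))$ and has the same residue field. So $\widehat B[[t]]$ is the completion of $A[z]_{(\m,f)}$, and Lemma~\ref{lem:grobner} gives $c_1(B)\le c_1(A)$.

Next, let $u$ be one variable. Proposition~\ref{prop:lower}, applied to the prime generated by $\m$ in $A[u]_{(\m,u)}$, gives $c_s(A(u))\le c_s(A)$ for $s\ge1$. By induction this holds for any finite list $u$.

In general, $B$ is essentially \'etale over a localization of a polynomial ring over $A$. Let $u$ be a subset of the variables forming a transcendence basis of the residue field over $\kappa$. This localization is then $A(u)[z_1,\dots,z_r]_{\n'}$ for a maximal ideal $\n'$. The two preceding paragraphs and Lemma~\ref{lem:grobner} give
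\[
 c_1(B)\le c_1(A(u)[z]_{\n'})\le c_{r+1}(A(u))\le c_{r+1}(A).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:descent}
Suppose that $B$ is complete. Given finitely many primary ideals of $B$, there are an essentially smooth local $A$-algebra $D$ and a flat local $A$-algebra map $D\to B$ such that $\n$ and the given ideals are extended from $D$.
\end{lemma}

\begin{proof}
Fix generators of $\n$ and of the given ideals. By Nakayama's lemma, it suffices to find such a flat map whose image contains these generators modulo $\n^N$, for a fixed large $N$.

Suppose that $\operatorname{char}\kappa=0$. Lift a transcendence basis of $\lambda/\kappa$ to a family $u$ in $B$, and a regular system of parameters of $\bar B$ to $z$. For each finite $u'\subseteq u$ and each finite extension of $\kappa(u')$ in $\lambda$, Hensel's lemma maps the corresponding local \'etale algebra $D$ over $A[u',z]_{(\m,z)}$ to $B$. These maps form a directed system, and they are flat by the fibrewise criterion. The union of their images surjects onto $\lambda$ and contains generators of $\n$. Hence it surjects onto $B/\n^N$.

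Suppose that $\operatorname{char}\kappa=p>0$, and put $q=p^N$. Choose a family $u$ in $B$ whose differentials form a basis of $\Omega_{B/A}\otimes\lambda$. The subring $B'$ generated by $A$, $u$, and all $q$-th powers is local, and $\Omega_{B/B'}\otimes\lambda=0$. Its residue field $\lambda'$ contains $\lambda^q$ and has $\Omega_{\lambda/\lambda'}=0$, so $\lambda'=\lambda$. It follows that $\n=(\n\cap B')B$, and so $B'$ surjects onto $B/\n^N$. Our generators are therefore congruent to polynomials over $A$ in finitely many elements $u_1,\dots,u_a,y_1^q,\dots,y_b^q$.

Map $E=A[U_1,\dots,U_a,Y_1,\dots,Y_b]$ to $B$ by $U_i\mapsto u_i$ and $Y_j\mapsto y_j$, and let $\mathfrak p$ be the preimage of $\n$. Choose a maximal list $w$ in $\mathfrak p$ such that the $dU_i$ and $dw_j$ are linearly independent in $\Omega_{E/A}\otimes\kappa(\mathfrak p)$. Then $D=E_{\mathfrak p}/(w)$ is essentially smooth over $A[U]$. Hence $D\to\lambda$ lifts to an $A[U]$-algebra map $D\to B$. The image of $Y_j$ is congruent to $y_j$ modulo $\n$, so its $q$-th power is congruent to $y_j^q$ modulo $\n^N$. Thus the image of $D$ contains our generators modulo $\n^N$.

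It remains to prove flatness. The space $\m_{\bar D}/\m_{\bar D}^2\otimes\lambda$ embeds in $\Omega_{\bar D/\mathbb F_p}\otimes\lambda$. By the maximality of $w$, it lies in the image of
\[
 W=(\Omega_{\kappa/\mathbb F_p}\otimes\lambda)\oplus\bigoplus_i\lambda\,dU_i.
\]
Geometric regularity of $\bar B$ implies that $\Omega_{\kappa/\mathbb F_p}\otimes\lambda\to\Omega_{\bar B/\mathbb F_p}\otimes\lambda$ is injective \cite[Tag 07E5]{Stacks}. By the choice of $u$, the map $W\to\Omega_{\bar B/\mathbb F_p}\otimes\lambda$ is injective as well. Consequently a regular system of parameters of $\bar D$ maps to part of one of $\bar B$. So $\bar D\to\bar B$ is flat, and the fibrewise criterion shows that $D\to B$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
After adjoining $s-1$ variables to $B$ and completing, we may assume that $s=1$ and that $B$ is complete. Lifts of regular parameters of $\bar B$ define a flat map $A[z_1,\dots,z_r]_{(\m,z)}\to B$ under which the maximal ideal generates $\n$. Hence $c_{r+1}(A)\le c_1(B)$.

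Conversely, Lemma~\ref{lem:descent} shows that each primary ideal $\sum J_it^i$ of $B[[t]]$ is extended from some $D[[t]]$. Here $\dim\bar D=r$, so Lemma~\ref{lem:smooth} bounds its ratio by $c_{r+1}(A)$. Lemma~\ref{lem:grobner} finishes the proof.
\end{proof}

\section{Bounded sections and the catapower}

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. The catapower $T=R_\#$ is the ultrapower of $R$ modulo the intersection of the powers of its maximal ideal. For ideals $E_n\subseteq R$, let $\catlim E_n$ be the image of their ultraproduct in $T$. We use the following facts from \cite[\S8.1]{Schoutens}; see also \cite[\S4]{CL}.
\begin{itemize}
\item $T$ is a complete Noetherian local ring, flat over $R$, with maximal ideal $\m T$. If $R$ is excellent, then $R\to T$ is regular.
\item If the colengths of the $E_n$ are bounded, then $\ell(T/\catlim E_n)=\lim_{\mathcal U}\ell(R/E_n)$.
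\end{itemize}
The last formula also holds whenever $\catlim E_n$ has finite colength. Indeed, if this ideal contains $\m^NT$, then $\m^N\subseteq E_n+\m^{N+1}$, and hence $\m^N\subseteq E_n$, for $\mathcal U$-almost all $n$.

\begin{proof}[Proof of Theorem~\ref{thm:value}]
Let $\gamma$ be the supremum in the statement. Proposition~\ref{prop:lower} gives $\gamma\le\cinf(R)$.

We first claim that
\begin{equation}\label{eq:claim}
 c_1(T_\q)\le\gamma\quad\text{for every prime $\q\subset T$ of height $d-1$.}
\end{equation}
Put $P=\q\cap R$ and $r=d-\hgt P$. The closed fibre of $R_P\to T_\q$ has dimension $r-1$, so $c_1(T_\q)=c_r(R_P)$ by Theorem~\ref{thm:regular}. Also $\dim R/P=\dim T/PT\ge r$. There are therefore primes $P=P_0\subset\dots\subset P_{r-1}\subset\m$ with $\hgt P_i=\hgt P+i$. Proposition~\ref{prop:lower} gives
\[
 c_r(R_{P_0})\le c_{r-1}(R_{P_1})\le\dots\le c_1(R_{P_{r-1}})\le\gamma,
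\]
which proves \eqref{eq:claim}.

We now verify the hypothesis of Proposition~\ref{prop:reduce}. If it fails, there are $x\in\m$, a bound $B$, a number $\gamma'>\gamma$, and primary ideals $I_n$ with
\[
 \ell(R/(I_n,x))\le B,\qquad \ell_n:=\ell(R/I_n)\to\infty,\qquad F(I_n)\ge\gamma'\ell_n.
\]
Choose an integer $M$ with $\gamma'M>\gamma(M+B)$. Put $a_n=\lceil\ell_n/M\rceil$, and define chains $K_n$ by $K_{n,i}=I_n:x^{ia_n}$. Then $K_{n,M}=R$, and \eqref{eq:slices} gives
\[
 \sum_i\ell(R/(K_{n,i},x))\le\ell_n/a_n+B\le M+B.
\]
The ideals $L_i=\catlim K_{n,i}$ thus form a chain $L$ in $T$ with $\sum_i\ell(T/(L_i,x))\le M+B$.

Fix $a\ge1$. Since $K_n(a_n)\subseteq I_n$, Lemma~\ref{lem:contract}(1) gives $\gamma'\ell_n\le\lceil a_n/a\rceil F(K_n(a))$. Hence
\begin{equation}\label{eq:limF}
 \lim_{\mathcal U}F(K_n(a))\ge\gamma'Ma.
\end{equation}
We have $L(a)=\catlim K_n(a)$. Some power $L(a)^k$ has a reduction generated by $d$ elements $g_1,\dots,g_d$ \cite[\S8.3]{HS}. Represent $g_i$ by elements $g_{n,i}\in K_n(a)^k$. For each $s\ge1$ and $\mathcal U$-almost all $n$, these elements form a system of parameters, and
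\[
 k^de(K_n(a))\le e(g_{n,1},\dots,g_{n,d})\le s^{-d}\ell\bigl(R/(g_{n,1}^s,\dots,g_{n,d}^s)\bigr).
\]
The ultralimit of the right side is $s^{-d}\ell(T/(g_1^s,\dots,g_d^s))$. By Lech's limit formula \cite[Theorem 11.2.10]{HS}, this tends to $k^de(L(a))$ as $s\to\infty$. So \eqref{eq:limF} implies $F(L(a))\ge\gamma'Ma$.

Divide by $a$ and let $a\to\infty$. Lemma~\ref{lem:curve} and \eqref{eq:claim} give
\[
 \gamma'M\le\sum_{\hgt\q=d-1}w_\q F(\mathcal L_\q)\le\gamma\sum_\q w_\q\lambda_\q(L)\le\gamma(M+B),
\]
contrary to the choice of $M$.
\end{proof}

\section{Uniform estimates for isolated singularities}

In this section, $C$ denotes a constant, not always the same one, which is independent of the ideal under consideration.

\subsection{Reductions}

\begin{lemma}\label{lem:reductions}
It suffices to prove Theorem~\ref{thm:rate} in a given dimension for complete domains whose residue field $\kappa$ has characteristic zero or is finite over $\kappa^p$.
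\end{lemma}

\begin{proof}
We may complete $R$. Let $P_1,\dots,P_s$ be its minimal primes of dimension $d$. A nonmaximal prime contains at most one of them. So each $R/P_i$ has isolated singularities, and $R\to\prod R/P_i$ has cokernel of finite length. Thus $e(I)=\sum e(I(R/P_i))$ and $\sum\ell(R/(I+P_i))\le\ell(R/I)+C$. This reduces us to domains.

In residue characteristic $p$ we use a form of the $\Gamma$-construction (compare \cite{HJ}). Write $R=V[[y]]/(f_1,\dots,f_a)$, where $V$ is a Cohen ring and the ideal has height $h$. Lift a $p$-basis $\Theta$ of $\kappa$ to $V$. Let $\phi$ be the lift of Frobenius modulo $p^2$ that raises these lifts and the $y_j$ to the $p$-th power. The Jacobian criterion \cite[Theorem A]{HJ} applies to any ideal of pure height $h$. It says that a prime containing $p$ is regular if and only if it avoids some $h\times h$ minor of the matrix with columns
\[
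 \bigl((\phi(f_i)-f_i^p)/p\bigr)_i,\qquad \bigl((\partial f_i/\partial y_j)^p\bigr)_i,\qquad
 \bigl((\partial f_i/\partial\theta)^p\bigr)_i\quad(\theta\in\Theta).
\]
At primes not containing $p$, the usual Jacobian criterion holds.

Finitely many minors generate an ideal of finite colength in $R/pR$, and they involve only a finite subset $\Theta_0\subseteq\Theta$. Adjoin to $V$ compatible $p$-power roots of the lifts of $\Theta\setminus\Theta_0$, and complete. This gives a Cohen ring $V'$ whose residue field has $p$-basis $\Theta_0$. The chosen minors and the usual Jacobian minors are unchanged over $V'$, so $R'=V'[[y]]/(f_1,\dots,f_a)$ has isolated singularities. The map $R\to R'$ is flat and $\m R'$ is maximal. We may replace $R$ by $R'$ and pass to domains again.
\end{proof}

From now on $R$ is such a domain, with isolated singularities. If $d=1$ and $\widetilde R$ is the normalization, then $e(I)=\ell_R(\widetilde R/I\widetilde R)\le\ell(R/I)+\ell_R(\widetilde R/R)$. We therefore assume $d\ge2$.

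\subsection{Generic error terms}

Let $S$ be a local ring of dimension $n\ge1$. Call a finitely generated $S(u)$-module \emph{small} if it vanishes at $PS(u)$ for every nonmaximal prime $P$ of $S$.

\begin{lemma}\label{lem:small}
If $Q$ is small, then $\ell(Q/JQ)\le C\,\ell(S/J)^{1-1/n}$ for all primary ideals $J\subset S$.
\end{lemma}

\begin{proof}
The coefficients of the polynomials in $S[u]$ that kill $Q$ generate an ideal of finite colength. Multiplying finitely many of these polynomials by suitable monomials and adding, we find a single $c\in S[u]$ that kills $Q$ and whose coefficients generate such an ideal. It suffices to treat $Q=S(u)/(c)$, with $c$ a nonunit.

Let $c_1,c_2,\dots$ be copies of $c$ in independent sets of variables, and let $S'$ be obtained from $S$ by adjoining as many of these sets as needed. The number $h_j=\ell(S'/(J,c_1,\dots,c_j))$ is the same for any $j$ distinct copies. Each copy avoids all nonmaximal primes extended from the ring of the preceding ones. So $c_1,\dots,c_n$ is a system of parameters, and $h_n\le C$.

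Fix $1\le j<n$, put $M=S'/(J,c_1,\dots,c_{j-1})$, and let $b_1,\dots,b_r$ be further copies. With $M_i=b_1\cdots b_{i-1}M$, we have
\[
 \ell(M_i/b_iM_i)\ge\ell(M/b_iM)-\ell(M/(b_iM+M_i))\ge h_j-(i-1)h_{j+1}.
\]
Summing gives $h_{j-1}\ge rh_j-\binom r2h_{j+1}$. The choice $r=\lceil h_j/h_{j+1}\rceil$ yields $h_j/h_{j+1}\le2h_{j-1}/h_j$. Hence $h_0/h_n\le2^{n(n-1)/2}(h_0/h_1)^n$, and so $h_1\le Ch_0^{1-1/n}$.
\end{proof}

\subsection{Ideals stable under derivations}

In this subsection $R$ has characteristic zero, and its residue characteristic is arbitrary. A derivation $\delta$ of $R$ is \emph{admissible} if, for all $i$ and $j$, the operator $\delta^i/i!$ maps $\m^j$ into $\m^{i+j}$. If $R\supseteq\mathbb Q$, every derivation with values in $\m^2$ is admissible. In mixed characteristic, $p^3$ times any derivation is admissible.

\begin{lemma}\label{lem:stable}
For every primary ideal $I$ there is an ideal $I'$, stable under all admissible derivations, such that $\ell(R/I')=\ell(R/I)$ and $\ell(R/I'^k)\ge\ell(R/I^k)$ for all $k$.
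\end{lemma}

\begin{proof}
Put $\ell=\ell(R/I)$. Among the ideals satisfying the two length conditions, choose one that maximizes $\sum_{j\le\ell}\ell(R/(I'+\m^j))$, and rename it $I$. Let $\delta$ be admissible. Then $\phi=\exp(s\delta)$ is an automorphism of $(R/\m^N)[s]$ for every $N$, and it is the identity on each $(\m^j/\m^{j+1})[s]$.

For a primary ideal $J$, put $\widetilde J=\phi(J[s])\subseteq R[s]$, computed modulo any $\m^N\subseteq J$. Let $J^\dagger\subseteq R$ be the ideal of leading coefficients of $\widetilde J$. Both $\ell(R/J^\dagger)$ and $\ell(R(s)/\widetilde JR(s))$ equal the linear growth rate of the degree filtration on $R[s]/\widetilde J$. Since $\phi$ induces an automorphism of $R(s)/\m^NR(s)$, we get $\ell(R/J^\dagger)=\ell(R/J)$. Also $(J^\dagger)^k\subseteq(J^k)^\dagger$. Therefore $I^\dagger$ satisfies the two length conditions.

Put $I_j=I+\m^j$. We have $I^\dagger+\m^j\subseteq I_j^\dagger$, so maximality forces $I^\dagger+\m^j=I_j^\dagger$ for all $j\ge1$. We show by induction that $\widetilde{I_j}=I_j[s]$; the case $j=1$ is clear. Assume this for $j$, and put $J=I_{j+1}$. Then
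\[
 \widetilde J+\m^j[s]=I_j[s],\qquad \widetilde J\cap\m^j[s]=(J\cap\m^j)[s].
\]
Moreover $J^\dagger+\m^j=I_j=J+\m^j$ and $J^\dagger\cap\m^j\supseteq J\cap\m^j$. Comparing colengths gives $J^\dagger\cap\m^j=J\cap\m^j$.

Given $f\in J$, choose $g\in\m^j[s]$ of least degree with $f+g\in\widetilde J$. If $g$ had positive degree, its leading coefficient would lie in $J^\dagger\cap\m^j=J\cap\m^j$, and its leading term could be removed. So $g$ is constant. Setting $s=0$ shows that $g\in J\cap\m^j$, and hence $f\in\widetilde J$. Thus $\exp(-s\delta)$ maps $J$ into $J[s]$. So $J$ is stable under every $\delta^i/i!$, and $\widetilde J=J[s]$. For large $j$ this gives $\delta(I)\subseteq I$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $I$ be a primary ideal stable under all admissible derivations. There is $n\le C\,\ell(R/I)^{1/d}$ such that $\m^n\subseteq I$ if $R\supseteq\mathbb Q$, and $p^n\in I$ in mixed characteristic.
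\end{lemma}

\begin{proof}
Let $O\subseteq R$ be a coefficient field or a Cohen ring, and put $d'=d-\dim O$. Let $P\ne\m$ be a prime with residue characteristic zero. By the Jacobian criterion, the module of continuous differentials of $R$ over $O$ is free of rank $d'$ at $P$. So there are $x_1,\dots,x_{d'}\in\m$, an element $c\notin P$, and admissible $O$-derivations $\delta_i$ with $\delta_i(x_i)=c$ and $\delta_i(x_j)=0$ for $j\ne i$. Finitely many such elements $c$ generate an ideal containing a power of $\m$, respectively of $p$. It therefore suffices to show that $c^{2n}\in I$, respectively $(pc)^{2n}\in I$, for $n=\lceil(d!\,\ell(R/I))^{1/d}\rceil$.

Consider the polynomials of degree at most $n$ in $O[X_1,\dots,X_{d'}]$. We have $\binom{n+d}{d}>\ell(R/I)$ and $n\binom{n+d-1}{d-1}>\ell(R/I)$. Counting lengths produces such a polynomial $g=\sum a_\alpha X^\alpha$ with $g(x)\in I$ which is nonzero, respectively nonzero modulo $p^n$.

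If $c^kh(x)\in I$ for a polynomial $h$, then applying $c\delta_i$ shows that $c^{k+2}(\partial_ih)(x)\in I$. Hence $c^{2n}(\partial^\alpha g)(x)\in I$ for $|\alpha|\le n$. Choose $a_\alpha\ne0$, of least valuation in the mixed case. Then $(\partial^\alpha g)(x)$ is $\alpha!\,a_\alpha$ times a unit. The element $\alpha!\,a_\alpha$ is a unit, respectively a divisor of $p^{2n}$.
\end{proof}

\subsection{A generic Kummer extension}

In this subsection $\kappa$ has characteristic $p$, and $[\kappa:\kappa^p]=p^\rho$. Put $S=R/pR$, a ring finite over $S^p$, and put $\nu=d+\rho$.

\begin{lemma}\label{lem:kummer}
There are a list $\mathbf u$ of finitely many variables, say $\tau$ of them, and an algebra $\Lambda_1$ over $\Lambda=R(\mathbf u)$, free of rank $p^\nu$, with the following properties.
\begin{enumerate}
\item The map $\psi(a)=a^p\bmod p$ is a homomorphism from $\Lambda_1$ to $\bar\Lambda=\Lambda/p\Lambda$. Write $\bar\Lambda^\psi$ for $\bar\Lambda$ viewed as a $\Lambda_1$-module through $\psi$. The monomials in $\mathbf u$ with exponents less than $p$ define a map $\Lambda_1^{p^\tau}\to\bar\Lambda^\psi$ whose cokernel is small over $S(\mathbf u)$.
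\item If $R$ has characteristic zero, there are $\varpi,c\in\Lambda_1$ such that $\varpi^p=pc$ and $\Lambda_1/(p,c)$ is small over $S(\mathbf u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_N\in R$ generate $S$ as an $S^p$-algebra. Take variables $u_{ij}$ and $v_i$, with $1\le i\le\nu$, and put
\[
 x_i^0=\sum_ju_{ij}^py_j,\qquad x_i=x_i^0+pv_i,\qquad
 \Lambda_1=\Lambda[\xi_1,\dots,\xi_\nu]/(\xi_i^p-x_i).
\]
For now $\mathbf u=(u,v)$. The proof of (1) is unaffected by the variables added later.

Let $P\ne\m$ be a prime containing $p$. The field $\kappa(P)$ has degree $p^{\rho+\dim R/P}$ over $\kappa(P)^p$, and $R_P$ is regular. Therefore $\Omega_S\otimes\kappa(P)$ has dimension $\nu$ if $p\in P^2R_P$, and dimension $\nu-1$ otherwise. The ring $S_P(\mathbf u^p)$ is finite over $E=S_P(\mathbf u)^p$, and its module of relative differentials is extended from $\Omega_S$. This module is generated by the generic combinations $dx_i=\sum_ju_{ij}^p\,dy_j$. A finite, purely inseparable, unramified map is surjective, so
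\begin{equation}\label{eq:image}
 E[x_1,\dots,x_\nu]=S_P(\mathbf u^p).
\end{equation}
The left side is the image of $\psi$ after localization at $P\Lambda$. This proves (1).

For (2), let $B_1$ be the localization of $\Lambda_1$ at $P\Lambda$. It is a local ring, with maximal ideal $\n_1$, say. We claim that $f^p$ is $p$ times a unit for some $f\in B_1$.

If $p\in P^2R_P$, write $p=\sum a_ib_i$ with $a_i,b_i\in PR_P$. By \eqref{eq:image}, there are $\alpha_i,\beta_i\in\n_1$ whose $p$-th powers are congruent to $a_i,b_i$ modulo $p$. Then $f=\sum\alpha_i\beta_i$ satisfies $f^p\equiv p\pmod{p\n_1}$.

Otherwise, use \eqref{eq:image} without the variables $v$. Since the differentials have rank only $\nu-1$, there is a relation $G(X)=\sum r_\alpha^pX^\alpha$, with $r_\alpha\in R_P(u)$, such that $G(x^0)\in pR_P(u)$ and some $\partial_iG(x^0)$ is a unit. Put $f=\sum r_\alpha\xi^\alpha$. Then $f^p=G(x)+pH$, where $H$ is a polynomial over $\mathbb Z$ in the $r_\alpha$ and $\xi_i$. Taylor's formula gives
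\[
 \psi(f^p/p)=\theta_0+\sum_iv_i^p\,\partial_iG(x^0)^p\qquad\text{with }\theta_0\in S_P(u).
\]
This is a unit of $S_P(u,v)$, which proves the claim.

Let $f_1,\dots,f_l$ generate the ideal $\ker\psi\subset\Lambda_1$. For $f\in\ker\psi$, put $\theta(f)=\psi(f^p/p)$. The multinomial formula gives $\theta(\sum a_if_i)=\sum\psi(a_i)^p\theta(f_i)$. By the claim, for each $P$ some $\theta(f_i)$ lies outside $P\bar\Lambda$. Now add variables $w_1,\dots,w_l$ to $\mathbf u$, and put $\varpi=\sum w_if_i$ and $c=\varpi^p/p$. Then $\psi(c)=\sum w_i^{p^2}\theta(f_i)$ lies outside every $P\bar\Lambda$, and (2) follows.
\end{proof}

\begin{proposition}\label{prop:frob}
Let $I$ be primary and put $\ell=\ell(R/I)$. If $R$ has characteristic $p$, then
\[
 \ell(R/I^p)\le p^d\ell+C\ell^{1-1/d}.
\]
If $R$ has mixed characteristic and $\beta_i=\beta_i(I)$ is formed with $x=p$, then
\[
 \ell(R/I^p)\le p^d\ell+C\sum_{\beta_i>0}\beta_i^{1-1/(d-1)}.
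\]
\end{proposition}

\begin{proof}
Put $n=\dim S$, and measure lengths over $\Lambda$. Let $J\subset R$ be primary and let $N\supseteq J\Lambda_1$ be an ideal of $\Lambda_1$. The module $\bar\Lambda^\psi/N\bar\Lambda^\psi$ has length $p^{\rho+\tau}\ell(\bar\Lambda/\psi(N)\bar\Lambda)$. Lemmas~\ref{lem:kummer}(1) and~\ref{lem:small} therefore give
\begin{equation}\label{eq:star}
 \ell(\bar\Lambda/\psi(N)\bar\Lambda)\le p^{-\rho}\ell(\Lambda_1/N)+C\,\ell(S/JS)^{1-1/n}.
\end{equation}
In characteristic $p$, take $J=I$ and $N=I\Lambda_1$. Since $\psi(N)\subseteq I^p\Lambda$, we obtain the first assertion.

In mixed characteristic, fix $i$ with $\beta_i>0$ and put $J=I:p^i$. For $0\le j<p$, define
\[
 N_j=(J\Lambda_1+(p,\varpi^{j+1})):\varpi^j\subseteq\Lambda_1,\qquad
 M_j=(I^p:p^{pi+j})+(p)\subseteq R.
\]
As $\varpi^p\in p\Lambda_1$, filtering by powers of $\varpi$ gives $\sum_j\ell(\Lambda_1/N_j)=\ell(\Lambda_1/(J,p))=p^\nu\beta_i$.

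Let $a\in N_j$. There is an element $f=\varpi^ja'+pb\in J\Lambda_1$ with $a'\equiv a\pmod\varpi$. For $0<k<p$, the term $\binom pk(\varpi^ja')^k(pb)^{p-k}$ is divisible by $p^{1+\lfloor jk/p\rfloor+p-k}$, and hence by $p^{j+1}$. So is $(pb)^p$. Consequently
\[
 f^p\equiv p^jc^ja^p\pmod{p^{j+1}}.
\]
Since $p^{pi}f^p\in I^p\Lambda_1$ and $\Lambda_1$ is flat over $R$, we get $c^ja^p\in M_j\Lambda_1$.

Thus the $p$-th powers of elements of $N_j$ lie in the kernel of $c^j$ on $\Lambda_1/M_j\Lambda_1$. This kernel has the same length as the cokernel, so
\[
 p^\nu\ell(R/M_j)\le p^\nu\ell(\bar\Lambda/\psi(N_j)\bar\Lambda)+\ell(\Lambda_1/(M_j,c^j)).
\]
The ideal $M_jS$ contains the Frobenius power $(JS)^{[p]}$, whose colength is at most $C\beta_i$. By Lemmas~\ref{lem:kummer}(2) and~\ref{lem:small}, the last term is at most $C\beta_i^{1-1/n}$. Applying \eqref{eq:star} and summing over $j$, we obtain
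\[
 \sum_{0\le j<p}\beta_{pi+j}(I^p)\le p^{\nu-\rho}\beta_i+C\beta_i^{1-1/n}.
\]
The left side is zero when $\beta_i=0$. Since $\nu-\rho=d$ and $n=d-1$, summing over $i$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

We use induction on $d$, Lemma~\ref{lem:reductions}, and the case $d=1$ treated above. Put $\ell=\ell(R/I)$. If at most $C\ell^{1/d}$ nonnegative integers $\beta_i$ have sum $\ell$, then H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \sum_{\beta_i>0}\beta_i^{1-1/(d-1)}\le C\ell^{\frac1{d(d-1)}+\frac{d-2}{d-1}}=C\ell^{1-1/d}.
\end{equation}

Suppose that $R\supseteq\mathbb Q$. Flenner's Bertini theorem \cite{Flenner} provides $x\in\m$ outside the symbolic square of every nonmaximal prime. Then $S=R/xR$ has isolated singularities. By Lemmas~\ref{lem:stable} and~\ref{lem:short}, we may assume that $x^n\in I$ with $n\le C\ell^{1/d}$. Every primary ideal $K$ satisfies
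\[
 F_R(K)\le F_R(K:x)+F_S(KS),
\]
by \cite[Lemma 5.1]{HMQS}; see \cite[\S3]{CL} for the case $x\in K$. Sum this over the ideals $K=I:x^j$. The induction hypothesis for $S$ and \eqref{eq:holder} then give $F(I)\le\ell+C\ell^{1-1/d}$.

Suppose that the residue characteristic is $p>0$. We claim that every primary ideal satisfies
\begin{equation}\label{eq:onestep}
 \ell(R/I^p)\le p^d\ell+C\ell^{1-1/d}.
\end{equation}
In characteristic $p$ this is Proposition~\ref{prop:frob}. In mixed characteristic, Lemmas~\ref{lem:stable} and~\ref{lem:short} allow us to assume that $p^n\in I$ with $n\le C\ell^{1/d}$. Then Proposition~\ref{prop:frob} and \eqref{eq:holder} apply.

Put $\mu_k=\max_{i\le k}p^{-id}\ell(R/I^{p^i})$, so that $\mu_k\ge\mu_0=\ell$. Applying \eqref{eq:onestep} to $I^{p^k}$ gives $\mu_{k+1}\le\mu_k(1+Cp^{-k}\ell^{-1/d})$. Therefore
\[
 F(I)\le\sup_k\mu_k\le\ell\exp(2C\ell^{-1/d})\le\ell+C'\ell^{1-1/d}.
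\]
This completes the proof. \qed

\section{Applications and examples}

\begin{proof}[Proof of Corollary~\ref{cor:attain}]
(1) By Theorem~\ref{thm:value}, $\cLM(R)>\cinf(R)$. We conclude as in \cite[\S7]{CL}. Ideals with ratio close to $\cLM(R)$ have bounded colength, hence bounded multiplicity, so only finitely many such ratios occur.

(2) A prime $P$ of height $d-1$ in $R_n$ maps to a point $x\in X$. The map $\mathcal O_{X,x}\to(R_n)_P$ is essentially smooth, with closed fibre of dimension $r\le1$. By Theorem~\ref{thm:regular}, $c_1((R_n)_P)=c_{r+1}(\mathcal O_{X,x})$.

The homogeneous primes have $r=0$, and they give exactly the points with $\dim\mathcal O_{X,x}=d-1$. If $r=1$, then $x$ is not closed and specializes to such a point $x'$. In that case $c_2(\mathcal O_{X,x})\le c_1(\mathcal O_{X,x'})$ by Proposition~\ref{prop:lower}. The formula now follows from Theorem~\ref{thm:value}.

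The multiplicity of $X$ at these points is at most its degree $e(A)$, so $\cinf(R_n)\le e(A)$. On the other hand, the maximal ideal gives $\cLM(R_n)\ge n^{d-1}e(A)/d!$. Part (1) applies when $n^{d-1}>d!$.
\end{proof}

\begin{example}
Ma and Smirnov \cite{MS} show that a one-dimensional local ring is semistable exactly when the unmixed part of its completion is regular or a node. By Theorem~\ref{thm:value}, a reduced excellent local ring of dimension two has $\cinf=1$ if and only if its singularities at primes of height one are at worst nodes. For instance, $\cinf(\kappa[[x,y,z]]/(xyz))=1$, whereas \eqref{eq:CL} gives at best the bound $2$.
\end{example}

\begin{example}\label{ex:sharp}
Let $\kappa$ be a field in which the integer $a>d$ is invertible, and put
\[
 R=\kappa[[x_0,\dots,x_d]]/(x_0^a+\dots+x_d^a).
\]
This ring has isolated singularities, and $e(\m^n)=an^d$. For $n\ge a$,
\[
 d!\,\ell(R/\m^n)=d!\sum_{i=0}^{a-1}\binom{n-i+d-1}{d}
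 =an^d-\frac{da(a-d)}2\,n^{d-1}+O(n^{d-2}).
\]
Thus $e(\m^n)-d!\,\ell(R/\m^n)$ is asymptotic to a positive multiple of $\ell(R/\m^n)^{1-1/d}$. The exponent in Theorem~\ref{thm:rate} is therefore optimal for every $d$.
\end{example}

\end{document}
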